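\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{definition}[thm]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The frequency, entropy and information of long patterns in random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ordinal analysis studies a time series through the frequencies of its permutation patterns. For random walks, formulas for these frequencies have been limited to special patterns or special step distributions. We show that in any mean-zero walk whose steps have finite differential entropy, the frequency of a typical pattern of length $n$ is given by a single product formula, up to a factor $e^{o(n)}$. This comes from a Shannon--McMillan theorem for patterns, which also determines the permutation entropy of Brownian and fractional Brownian motion up to $o(n)$. For a class of step densities that includes the Gaussian, Laplace and Student densities, we prove that the pattern asymptotically retains all Fisher information about the density, apart from its scale, if and only if the walk is recurrent.
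\end{abstract}

\maketitle

\section{Introduction}

One way to analyze a time series is to discard its values and keep only their relative order. The main statistic of this method is the permutation entropy of Bandt and Pompe~\cite{BP}, which is the Shannon entropy of the distribution of patterns of a given length. For piecewise monotone interval maps, Bandt, Keller and Pompe~\cite{BKP} explained what it measures: it grows linearly with the length, at the rate of the Kolmogorov--Sinai entropy. Amig\'o, Kennel and Kocarev~\cite{AKK} proved the analogue for sources with a finite alphabet. For real-valued random series the growth is usually faster than linear. Amig\'o, Dale and Tempesta~\cite{ADT} introduced a normalization suited to this case and studied it numerically for fractional Brownian motion.

For random walks, the known results concern exact values. Bandt and Shiha~\cite{BS} computed frequencies of short patterns in the Gaussian case. Elizalde and Martinez~\cite{EM} characterized the patterns that are equally frequent by virtue of a rearrangement of the steps. Using their edge diagrams, Denoncourt~\cite{Den} found a product formula for Laplace steps and a formula in terms of the affine weak order for uniform steps. On the applied side, DeFord and Moore~\cite{DM} compare data with a random walk model through the relative entropy of pattern distributions, and Mateos Roig, Zunino and Olivares~\cite{MZO} use short patterns to distinguish step distributions.

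In this paper we answer two questions that underlie this work. How frequent is the pattern that a long random walk produces? How much information about the steps is lost by looking only at that pattern?

Let $X_1,X_2,\dots$ be real random variables, called \emph{steps}, and let $Z_0=0$ and $Z_i=X_1+\dots+X_i$. We speak of a \emph{random walk} when the steps are i.i.d., and we then write $f$ for their density and $X$ for a generic step. The \emph{pattern} $\Pi_n\in S_{n+1}$ lists the ranks of $Z_0,\dots,Z_n$. For example, the steps $1.5,\,-2.3,\,1.4$ give the positions $0,\,1.5,\,-0.8,\,0.6$ and the pattern $2413$. The frequency of $\tau\in S_{n+1}$ and the permutation entropy are
\[
P(\tau)=\PP(\Pi_n=\tau),\qquad H_n=-\EE\log P(\Pi_n).
\]
Logarithms are natural, and $\pi$ always denotes the number.

We will express $P(\Pi_n)$ in terms of the local time of the walk, and also in terms of $\Pi_n$ itself. One consequence is that for Brownian motion sampled at integer times,
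\[
H_n=\frac n2\log\bigl(\pi e^{-\gamma}n\bigr)+o(n),
\]
where $\gamma$ is Euler's constant. As for the second question, a pattern cannot detect the scale of the steps. We show, for a broad class of recurrent models, that asymptotically nothing else is lost. This parallels H\'ajek's theorem~\cite{Haj} on the asymptotic sufficiency of the ranks of independent observations. Here, however, we observe only the ranks of the partial sums.

The theorems are stated in Section~\ref{sec:main}. Section~\ref{sec:cross} collects the tools shared by their proofs, which occupy Sections~\ref{sec:cells}, \ref{sec:levels} and~\ref{sec:gaps}. Section~\ref{sec:future} lists what remains open.

\section{Frequencies of Long Patterns}\label{sec:main}

We first recall the edge diagram of $\tau\in S_{n+1}$ from~\cite{EM}. For $1\le i,j\le n$, the \emph{edge} $e_i$ joins the values $\tau(i)$ and $\tau(i+1)$, and \emph{level} $j$ is the interval $[j,j+1]$. We write $j\in e_i$ if the edge contains the level, and we let $m_j(\tau)$ be the number of edges containing level $j$. For $\tau=2413$, these numbers are $2,3,2$.

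Consider a path with steps $x_1,\dots,x_n$ and pattern $\tau$. Let $y_j$ be the gap between its $j$th and $(j+1)$st smallest positions. Then $|x_i|=\sum_{j\in e_i}y_j$, and the sign of $x_i$ is fixed by $\tau$. This change of variables has determinant $\pm1$~\cite{EM}, so for a random walk
\begin{equation}\label{eq:int}
P(\tau)=\int_{\RR_{>0}^n}\prod_{i=1}^n f(x_i)\,dy .
\end{equation}
For $f(x)=\frac12e^{-|x|}$ the integral factors, which gives Denoncourt's formula $P(\tau)=2^{-n}/\prod_jm_j(\tau)$.

\begin{definition}
The steps are \emph{regular} if they form a stationary ergodic sequence with joint densities, $\EE\log(1+|X_1|)<\infty$, and their differential entropy rate $h=\lim_r\frac1r\,h(X_1,\dots,X_r)$ is not $-\infty$. The process $Z$ is \emph{recurrent} if $\inf_{k\ge1}|Z_k|=0$ almost surely.
\end{definition}

The logarithmic moment ensures that $h<\infty$. For a random walk we have $h=-\int f\log f$, so every bounded density with a logarithmic moment gives regular steps. Stationary ergodic steps with mean zero give a recurrent process~\cite{Atk}.

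Our first theorem says that, on the patterns that a walk typically produces, the product formula is universal.

\begin{thm}\label{thm:product}
For a random walk with regular steps of mean zero, let $\lambda=e^{1-h}\,\EE|X|$. Then
\[
P(\Pi_n)=\frac{\lambda^n\,e^{\varepsilon_n}}{m_1(\Pi_n)\,m_2(\Pi_n)\cdots m_n(\Pi_n)},\qquad\text{where }\EE|\varepsilon_n|=o(n).
\]
\end{thm}

For example, $\lambda$ equals $1/2$ for Laplace steps, $\sqrt e/\pi$ for Gaussian steps, and $e/4$ for uniform steps.

Behind this formula is a statement that needs neither independence nor a mean. For $\delta>0$, define the \emph{local time} $L_{n,\delta}$ and the quantity $\Phi_{n,\delta}$ by
\[
L_{n,\delta}(z)=\frac1\delta\,\#\{0\le i\le n: z\le Z_i<z+\delta\},\qquad
\Phi_{n,\delta}=\int L_{n,\delta}\log L_{n,\delta}\,dz .
\]

\begin{thm}\label{thm:SM}
If the steps are regular and $Z$ is recurrent, then
\[
\lim_{\delta\to0}\ \limsup_{n\to\infty}\ \frac1n\,\EE\bigl|-\log P(\Pi_n)-\Phi_{n,\delta}-n(h-1)\bigr|=0 .
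\]
For a random walk, the $\limsup$ is zero for every $\delta>0$.
\end{thm}

From here we obtain the permutation entropy. We write $D(\cdot\|\cdot)$ for relative entropy.

\begin{thm}\label{thm:entropy}
\begin{enumerate}
\item[(a)] For every random walk with regular steps,
\[
H_n=n\log G_n+O(n),\qquad\text{where } G_n=\sum_{k=0}^n\PP(|Z_k|\le1).
\]
In particular, $H_n=O(n)$ if and only if the walk is transient.
\item[(b)] If in addition the steps have mean zero and variance $\sigma^2<\infty$, then
\[
H_n=\frac n2\log\bigl(\pi e^{-\gamma}n\bigr)-nD\bigl(f\,\|\,\mathcal N(0,\sigma^2)\bigr)+o(n).
\]
\item[(c)] Let $Z$ be standard fractional Brownian motion of Hurst index $\beta\in(0,1)$, sampled at integer times, and let $\ell$ be the occupation density of the continuous motion over $[0,1]$. Then
\[
H_n=(1-\beta)\,n\log n+n\Bigl(h-1+\EE\int\ell\log\ell\Bigr)+o(n).
\]
\end{enumerate}
\end{thm}

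By (a), symmetric $\alpha$-stable steps give $H_n\sim(1-1/\alpha)\,n\log n$ for $1<\alpha\le2$, and Cauchy steps give $H_n\sim n\log\log n$. By (c), the normalized permutation entropy $H_n/\log(n+1)!$ of fractional Brownian motion tends to $1-\beta$. This is also the value of the rate $z_1^*$ studied numerically in~\cite{ADT}.

We now turn to the information carried by the pattern. Let $D_n(f\|g)$ be the relative entropy between the laws of $\Pi_n$ under step densities $f$ and $g$. The rescaled density $g_c(x)=c\,g(cx)$ gives the same pattern frequencies as $g$. Since passing to a statistic cannot increase relative entropy,
\begin{equation}\label{eq:dp}
D_n(f\|g)\le nD(f\|g_c)\qquad\text{for all }c>0 .
\end{equation}
The next theorem shows that this bound is asymptotically attained.

\begin{thm}\label{thm:KL}
Let $g=e^{-V}$ be a density, where $V$ is convex, $C^1$ away from $0$, and $xV'(x)>0$ for $x\ne0$. Consider a random walk with regular steps of mean zero such that $V(cX)$ and $\log|V'(cX)|$ are integrable for every $c>0$. Then
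\[
\lim_{n\to\infty}\frac1nD_n(f\|g)=\min_{c>0}D(f\|g_c).
\]
\end{thm}

A finer question concerns perturbations of $f$ of size $n^{-1/2}$, which are governed by Fisher information. Let $\psi\in L^2(f)$ have mean zero, and think of it as the score of a family of densities through $f$, such as $(1+\theta\psi)f$ when $\psi$ is bounded. The score of the first $n$ steps is $T_n^\psi=\sum_{i=1}^n\psi(X_i)$, and their Fisher information is $n\|\psi\|^2$, with the norm taken in $L^2(f)$. The score of the pattern is $\EE(T_n^\psi\mid\Pi_n)$, so its Fisher information is
\[
I_n(\psi)=\EE\bigl[\EE(T_n^\psi\mid\Pi_n)^2\bigr].
\]

\begin{thm}\label{thm:fisher}
Let $f=e^{-V}$ with $V\in C^2(\RR\setminus\{0\})$, and let $s(x)=xV'(x)-1$ be its score for scale. Assume that $s\in L^2(f)$, and that $xV'(x)>0$ and $xs'(x)>0$ for $x\ne0$. Then
\begin{equation}\label{eq:fisher}
\lim_{n\to\infty}\frac{I_n(\psi)}n=\|\psi\|^2-\frac{\langle\psi,s\rangle^2}{\|s\|^2}
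\end{equation}
holds for every $\psi\in L^2(f)$ of mean zero if and only if the random walk is recurrent.
\end{thm}

The right-hand side is the information per step available to an observer who sees all the steps but does not know their unit of measurement. The hypotheses and recurrence hold for Gaussian, Laplace and logistic steps, for densities proportional to $e^{-|x|^p}$ with $p>0$, and for Student steps with at least one degree of freedom, including Cauchy steps. In these models, distorting the path by an unknown increasing function asymptotically costs no more than multiplying it by an unknown constant.

\section{Crossings}\label{sec:cross}

A recurrent walk covers little ground, and so it crosses a typical height many times. In this section we make this precise. Let $U_n(a)=\bigcup_{i=0}^n[Z_i-a,Z_i+a]$. The first lemma follows the classical argument for the range of a walk~\cite{Spi}.

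\begin{lem}\label{lem:range}
If the steps are stationary and $Z$ is recurrent, then $\EE|U_n(a)|=o(n)$ for every $a>0$.
\end{lem}

\begin{proof}
The part of the $i$th interval not covered by later intervals has length at most
$\min\bigl(2a,\min_{i<k\le n}|Z_k-Z_i|\bigr)$.
The mean of this quantity depends only on $n-i$, and it tends to zero as $n-i\to\infty$. Now sum over $i$.
\end{proof}

\begin{lem}\label{lem:hall}
Suppose that $r$ heights split $\{Z_0,\dots,Z_n\}$ into $r+1$ nonempty groups. Then one can choose $r$ distinct steps, one crossing each height.
\end{lem}

\begin{proof}
Any $k$ of the heights split the positions into $k+1$ nonempty groups. The path visits every group, so at least $k$ steps cross one or more of these $k$ heights. Hall's marriage theorem applies.
\end{proof}

We will combine Lemma~\ref{lem:hall} with the following fact. Let $W_i\ge0$ be identically distributed and integrable, and let $\omega_i\in[0,1]$ be random weights, which may depend on $n$. Then
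\begin{equation}\label{eq:ui}
\EE\sum_{i\le n}\omega_i=o(n)\quad\text{implies}\quad\EE\sum_{i\le n}\omega_iW_i=o(n),
\end{equation}
because $\omega_iW_i\le t\omega_i+(W_i-t)_+$ for every $t>0$.

The next lemma is a law of large numbers for the steps seen at a typical height.

\begin{lem}\label{lem:equi}
Consider a recurrent random walk with a density. Let $F\colon\RR^2\to\RR$ satisfy $\int\EE|F(z,X)|\,dz<\infty$ and $\int\EE F(z,X)\,dz=0$. Then
\[
\EE\int\Bigl|\sum_{i=1}^nF(z-Z_{i-1},X_i)\Bigr|\,dz=o(n).
\]
\end{lem}

\begin{proof}
For any $F$ satisfying the integrability condition, let $\|F\|_*$ be the $\limsup$ of the left-hand side divided by $n$. This is a seminorm bounded by $\int\EE|F(z,X)|\,dz$. Put $\bar F(z)=\EE F(z,X)$.

We first show that $\|F-\bar F\|_*=0$. By density we may assume that $F$ is bounded and vanishes for $|z|>a$. For each $z$, the sum $M(z)=\sum_i(F-\bar F)(z-Z_{i-1},X_i)$ consists of martingale differences, so $\EE\int M^2=O(n)$. It vanishes outside $U_n(a)$. By Cauchy--Schwarz and Lemma~\ref{lem:range},
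\[
\EE\int|M|\le\bigl(\EE|U_n(a)|\bigr)^{1/2}\Bigl(\EE\int M^2\Bigr)^{1/2}=o(n).
\]

It remains to show that $\|u\|_*=0$ for every $u\in L^1(\RR)$ of integral zero. For arbitrary $u\in L^1(\RR)$, take $F(z,x)=u(z-x)$. The sum associated with $F-u$ telescopes, and $\bar F=u*f$. Hence $\|u-u*f\|_*=0$.

Suppose that $\varphi\in L^\infty(\RR)$ annihilates every $u-u*f$. Then $\varphi(z)=\EE\varphi(z+X)$ almost everywhere, so $\varphi$ has a continuous version. By the Choquet--Deny theorem~\cite{CD}, every point of the support of $f$ is a period of $\varphi$. Since the support has positive measure, $\varphi$ is constant. By the Hahn--Banach theorem, the functions $u-u*f$ are dense among the functions of integral zero.
\end{proof}

\section{Cells and Local Time}\label{sec:cells}

In this section we prove Theorems~\ref{thm:SM} and~\ref{thm:entropy}. The steps are regular throughout. We cut the line into small cells. As in the finite-alphabet setting~\cite{AKK}, the pattern and the number of visits to each cell determine the cell of every position. Recurrence makes the numbers of visits cheap to describe, and the order inside the cells produces the term $\Phi_{n,\delta}$.

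Fix $\delta>0$ and $u\in[0,\delta)$. Let $N_k$ be the number of $Z_0,\dots,Z_n$ in the \emph{cell} $[u+k\delta,u+(k+1)\delta)$, and let $R$ be the number of occupied cells. Define
\[
\Phi^u=\sum_kN_k\log\frac{N_k}\delta,\qquad v=\frac{\delta^n}{\prod_kN_k!},\qquad\rho=R\log\frac{e(n+1)}R .
\]
The average of $\Phi^u$ over $u$ is $\Phi_{n,\delta}$. For $N\ge1$ we have $0\le\log N!-N\log N+N\le1+\log N$, and by concavity the sum of $1+\log N_k$ over the occupied cells is at most $\rho$. Therefore
\begin{equation}\label{eq:stirling}
\Phi^u-n-O(1)\le-\log v\le\Phi^u-n+\rho+O(1).
\end{equation}
Error terms in this section may depend on $\delta$, but they are uniform in $u$.

We always have $R\le\rho\le n+1$. If $Z$ is recurrent, then $\EE R=o(n)$ because $\delta R\le|U_n(\delta)|$, and so $\EE\rho=o(n)$ by concavity.

\begin{lem}\label{lem:lower}
We have $H_n\ge\EE\Phi^u+n(h-1)-O(n)$. If $Z$ is recurrent, $O(n)$ can be replaced by $o(n)$.
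\end{lem}

\begin{proof}
Let $\mathbf N=(N_k)_{k\in\mathbb Z}$. The pair $(\Pi_n,\mathbf N)$ determines the cell of each $Z_i$ and the order inside each cell. Since $Z_0=0$ is fixed, it confines $(Z_1,\dots,Z_n)$ to a set of volume at most $(n+1)v$. Thus
\[
nh\le h(Z_1,\dots,Z_n)\le H_n+H(\mathbf N)+\EE\log\bigl((n+1)v\bigr).
\]
By~\eqref{eq:stirling}, it suffices to show that the Shannon entropy $H(\mathbf N)$ is $O(n)$, and that it is $o(n)$ in the recurrent case.

The sequence $\mathbf N$ is determined by four pieces of data: the number $R$, the rank of the cell of $Z_0$ among the occupied cells, the composition of $n+1$ formed by the positive counts, and the differences $d_1,\dots,d_{R-1}$ between consecutive occupied indices. The weights
\[
(n+1)^{-2}\binom n{R-1}^{-1}\prod_{l}\frac1{2d_l^2}
\]
have sum at most $1$ over all such data. Since $\binom n{R-1}\le e^\rho$, Gibbs' inequality gives
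\[
H(\mathbf N)\le2\log(n+1)+\EE\Bigl[\rho+R\log2+2\sum_l\log d_l\Bigr].
\]
By Lemma~\ref{lem:hall} there are distinct indices $i(l)$ with $d_l\le1+|X_{i(l)}|/\delta$. The logarithmic moment gives $\EE\sum_l\log d_l=O(n)$. When $\EE R=o(n)$, this improves to $o(n)$ by~\eqref{eq:ui}.
\end{proof}

The bound in the other direction holds for individual paths.

\begin{lem}\label{lem:upper}
For every $\varepsilon>0$ there is a constant $C$, independent of $\delta$, such that
\[
-\log P(\Pi_n)\le\Phi^u+n(h-1+\varepsilon+C\delta)+\rho+\xi_n ,
\]
where $\xi_n\ge0$ does not depend on $u$ and $\EE\xi_n=o(n)$.
\end{lem}

\begin{proof}
We first construct an integer $r$ and a transition density $q(x_{r+1}\mid x_1,\dots,x_r)$ such that $\log q$ is Lipschitz on $\RR^{r+1}$ and
\begin{equation}\label{eq:q}
-\EE\log q(X_{r+1}\mid X_1,\dots,X_r)\le h+\varepsilon .
\end{equation}
Choose $r$ with $h(X_{r+1}\mid X_1,\dots,X_r)<h+\varepsilon/2$, and let $a=1-e^{-\varepsilon/2}$. Let $p$ and $\tilde p$ be the densities of the first $r+1$ and the first $r$ steps. Let $p_\eta$ and $\tilde p_\eta$ be their convolutions, in each coordinate, with the Cauchy density $\chi_\eta$ of scale $\eta$. Set
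\[
q=(1-a)\,\frac{p_\eta}{\tilde p_\eta}+a\,\chi_1(x_{r+1}).
\]
This is a bounded transition density, and $\log q$ is Lipschitz because $|\chi_\eta'|\le\chi_\eta/\eta$. Along a sequence $\eta\to0$ we have $p_\eta\to p$ and $\tilde p_\eta\to\tilde p$ almost everywhere. Moreover, $-\log q\le-\log(a\chi_1(X_{r+1}))$, which is integrable. The reverse Fatou lemma now gives~\eqref{eq:q} for some $\eta>0$, which we fix.

Let $q_n$ be the joint density of $n$ steps, of which the first $r$ are independent with density $\chi_1$ and the others follow $q$. Let $Q$ be the law of their pattern. We may start this auxiliary path at a uniform point of the cell containing $0$, since that does not affect $Q$.

Consider the paths $(z_0,\dots,z_n)$ that have pattern $\Pi_n$ and have each $z_i$ in the same cell as $Z_i$. They form a set of volume $\delta v$, and their steps differ from the $X_i$ by at most $2\delta$. By the Lipschitz property,
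\[
Q(\Pi_n)\ge v\,q_n(X_1,\dots,X_n)\,e^{-C\delta n}.
\]
By the ergodic theorem, $-\frac1n\log q_n(X_1,\dots,X_n)$ converges in $L^1$ to the left-hand side of~\eqref{eq:q}. Finally,
\[
\EE\log_+\frac{Q(\Pi_n)}{P(\Pi_n)}\le\EE\,\frac{Q(\Pi_n)}{P(\Pi_n)}\le1 .
\]
These three facts and~\eqref{eq:stirling} prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SM}]
Let $\Delta_n=\bigl(-\log P(\Pi_n)-\Phi_{n,\delta}\bigr)/n-(h-1)$. Averaging Lemmas~\ref{lem:lower} and~\ref{lem:upper} over $u$ gives
\[
\liminf_n\EE\Delta_n\ge0,\qquad\limsup_n\EE(\Delta_n)_+\le\varepsilon+C\delta .
\]
Since $|\Delta_n|=2(\Delta_n)_+-\Delta_n$, we get $\limsup_n\EE|\Delta_n|\le2(\varepsilon+C\delta)$. Let $\delta\to0$ and then $\varepsilon\to0$.

For a random walk, it is now enough to show that $\EE|\Phi_{n,\delta/k}-\Phi_{n,\delta}|=o(n)$ for each positive integer $k$. The function $L=L_{n,\delta}$ is the average of the $k$ functions $L_a(z)=L_{n,\delta/k}(z+a\delta/k)$, where $0\le a<k$. Convexity and the bound $L_a\le kL$ give
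\[
0\le\Phi_{n,\delta/k}-\Phi_{n,\delta}=\frac1k\sum_a\int L_a\log\frac{L_a}L\le\sum_a\int|L_a-L| .
\]
The last sum has mean $o(n)$ by Lemma~\ref{lem:equi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
(a) Take $\delta=1$ and $u=0$. The two lemmas give $H_n=\EE\Phi^0+O(n)$. We can write $\Phi^0$ as the sum over $i$ of the logarithm of the number of points in the cell of $Z_i$. That number has mean at most $2G_n$, so $\EE\Phi^0\le(n+1)\log(2G_n)$.

For the lower bound, take each occupied cell, with first visit at time $\nu\le n$, and count the times $k\in[\nu,\nu+n]$ with $|Z_k-Z_\nu|\le1$. By the strong Markov property, the total count has mean $G_n\,\EE R$. Each $k\le2n$ is counted for at most three cells, so $G_n\,\EE R\le3(2n+1)$. Two applications of Jensen's inequality give
\[
\EE\Phi^0\ge(n+1)\,\EE\log\frac{n+1}R\ge(n+1)\log\frac{G_n}6 .
\]
This proves the estimate. A walk is transient exactly when $G_n$ is bounded.

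(b), (c) We treat these together, with $\beta=1/2$ in (b) and $\sigma=1$ in (c). In (c), the steps are Gaussian and have a spectral density with integrable logarithm. Hence they are ergodic and, by Kolmogorov's prediction formula, regular.

Let $a_n=\sigma n^\beta$. The paths $Z_{\lfloor nt\rfloor}/a_n$ converge in law to fractional Brownian motion of index $\beta$. By Skorokhod's representation we may assume that they converge uniformly almost surely. Let $\ell$ be the occupation density of the limit. Fix $\delta$ and define the probability density $\ell_n(x)=a_nL_{n,\delta}(a_nx)/(n+1)$. Then
\begin{equation}\label{eq:scale}
\frac{\Phi_{n,\delta}}{n+1}=\log\frac{n+1}{a_n}+\int\ell_n\log\ell_n .
\end{equation}

The local limit theorem states that $a_m\,\EE\varphi(Z_m)\to(2\pi)^{-1/2}\int\varphi$ for continuous $\varphi$ of compact support. In (b) it is due to Shepp~\cite{She}, and in (c) it is immediate. It gives
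\[
\EE\int\ell_n^2=\frac{a_n}{(n+1)^2}\sum_{i,k=0}^n\frac{\EE(\delta-|Z_i-Z_k|)_+}{\delta^2}
\longrightarrow\frac1{\sqrt{2\pi}}\int_0^1\!\!\int_0^1\frac{dt\,dt'}{|t-t'|^\beta}.
\]
By Parseval's identity, the limit equals $\EE\int\ell^2$ (see~\cite{Ber}). The measures $\ell_n\,dx$ converge weakly to $\ell\,dx$ almost surely, so $\ell_n\to\ell$ weakly in $L^2(\PP\otimes dx)$. Since the norms converge, the convergence is strong.

The bound $|t\log t|\le1+t^2$ now shows that $\ell_n\log\ell_n\to\ell\log\ell$ in $L^1(\PP\otimes dx)$ on every bounded range of $x$. For $|x|\ge1$ we use
\[
|\ell_n\log\ell_n|\le\ell_n^2+2\ell_n\log|x|+x^{-2}.
\]
Because $\ell_n$ converges in $L^2$ and $\EE\int|x|\,\ell_n$ is bounded, the tails are uniformly small. Hence $\int\ell_n\log\ell_n\to\int\ell\log\ell$ in $L^1$. This limit does not depend on $\delta$, so Theorem~\ref{thm:SM} and~\eqref{eq:scale} yield
\begin{equation}\label{eq:law}
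\frac{-\log P(\Pi_n)-(1-\beta)\,n\log n}n\longrightarrow h-1-\log\sigma+\int\ell\log\ell
\end{equation}
in distribution, with convergence of means. This proves (c).

For Brownian motion $B$, the variable $\ell(x)$ has the law of $(|B_1|-|x|)_+$ (see~\cite{BoSa}). Therefore
\[
\EE\int\ell\log\ell=2\,\EE\int_0^{|B_1|}t\log t\,dt=\EE\bigl[B_1^2\log|B_1|\bigr]-\frac12=\frac{1-\gamma-\log2}2 .
\]
Substituting this and $h=\frac12\log(2\pi e\sigma^2)-D(f\|\mathcal N(0,\sigma^2))$ into~\eqref{eq:law} gives (b).
\end{proof}

\section{Weighted Levels}\label{sec:levels}

To prove Theorems~\ref{thm:product} and~\ref{thm:KL}, we must pass from the local time to the edge diagram. Give the edge $e_i$ of $\Pi_n$ a weight $w(X_i)$, and let
\[
A_j=\sum_{i\,:\,j\in e_i}w(X_i)
\]
be the total weight at level $j$. Lemma~\ref{lem:equi} compares this weight with the local time at most heights. The work in the next lemma is to control $\log A_j$ at the remaining heights.

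\begin{lem}\label{lem:weights}
Consider a recurrent random walk with regular steps. Suppose that $\EE[|X|w(X)]=1$, that $\log w(X)$ is integrable, and that $\inf_{|x|\ge\delta}w(x)>0$ for every $\delta>0$. Then
\[
\EE\Bigl(\Phi_{n,1}-\sum_j\log A_j\Bigr)_+=o(n).
\]
\end{lem}

\begin{proof}
Fix a small $\delta>0$ and write $L=L_{n,\delta}$. By Theorem~\ref{thm:SM} we may replace $\Phi_{n,1}$ by $\Phi_{n,\delta}$. Let $K(z)$ be the total weight of the steps with one endpoint below $z$ and the other above $z+\delta$. Put $b=\EE[w(X)(|X|-\delta)_+]\le1$. Lemma~\ref{lem:equi} gives
\begin{equation}\label{eq:K}
\EE\int|K-bL|=o(n).
\end{equation}

Let $A(k)$ be the weight of the level immediately above $Z_k$, with $A(k)=1$ if $Z_k$ is the maximum. Then $A(k)\ge K(z)$ whenever $Z_k\in[z,z+\delta)$, and
\begin{equation}\label{eq:split}
\Phi_{n,\delta}-\sum_j\log A_j=\int\frac1\delta\sum_{k\,:\,Z_k\in[z,z+\delta)}\log\frac{L(z)}{A(k)}\,dz .
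\end{equation}
Set $w_0=\inf_{|x|\ge\delta}w(x)$ and
\[
p=\PP\bigl(X_1X_2<0,\ |X_1|>\delta,\ |X_2|>|X_1|+\delta\bigr),\qquad\theta=\frac{p\,\delta\,w_0}8 .
\]
The steps take both signs and have no atoms, so $p>0$ for small $\delta$. Call a height $z$ with $L(z)>0$ \emph{good} if $K(z)\ge\theta L(z)$, and \emph{bad} otherwise.

At a good height, the integrand in~\eqref{eq:split} is at most
\[
L\log\frac LK\le L\log\frac1b+\frac{|K-bL|}\theta .
\]
By~\eqref{eq:K}, the integral of this bound has mean $n\log(1/b)+o(n)$.

To handle bad heights, fix $z$ and let $\nu_1<\nu_2<\cdots$ be the times at which the infinite walk visits $[z,z+\delta)$. They are all finite, since the walk is recurrent and has a density. At each of the times $\nu_1,\nu_3,\nu_5,\dots$, record a success if the next two steps satisfy the event defining $p$. These trials are independent of each other and of $\nu_1$. A success completed by time $n$ contributes at least $w_0$ to $K(z)$.

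If there are exactly $t$ visits by time $n$, then at least $\lfloor(t-1)/2\rfloor$ trials have been completed. If $z$ is also bad, fewer than $pt/8$ of them succeeded. By Hoeffding's inequality,
\[
\PP\bigl(\delta L(z)=t,\ z\text{ is bad}\bigr)\le Ce^{-ct}\,\PP(\nu_1\le n),
\]
where $C,c>0$ depend only on $p$. Summing over $t$ and integrating over $z$, we obtain
\begin{equation}\label{eq:bad}
\EE\int_{\mathrm{bad}}L\,(1+\log_+L)\le C'\,\EE|U_n(\delta)|=o(n).
\end{equation}

The bad heights contribute to~\eqref{eq:split} at most
\[
\int_{\mathrm{bad}}L\log_+L+\sum_k\omega_k\log_+\frac1{A(k)},
\]
where $\omega_k$ is the proportion of $(Z_k-\delta,Z_k]$ that is bad. Note that $\sum_k\omega_k=\int_{\mathrm{bad}}L$. By Lemma~\ref{lem:hall}, there are distinct indices $i(j)$ with $A_j\ge w(X_{i(j)})$. Thus~\eqref{eq:bad} and~\eqref{eq:ui} show that this contribution has mean $o(n)$. To finish, let $\delta\to0$, so that $b\to1$.
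\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KL}]
The function $c\mapsto D(f\|g_c)=\EE V(cX)-\log c-h$ tends to infinity as $c\to0$ and as $c\to\infty$. We may differentiate it under the expectation, because $0\le xV'(x)\le V(2x)-V(x)$. After rescaling $X$ we may assume that its minimum is at $c=1$, so that $\EE[XV'(X)]=1$. Then $w=|V'|$ satisfies the hypotheses of Lemma~\ref{lem:weights}.

Let $P_g$ denote the pattern frequencies under $g$. In the integral~\eqref{eq:int} for $P_g(\Pi_n)$, the numbers $x_i$, $X_i$ and $V'(X_i)$ have the same sign. Convexity therefore gives
\[
V(x_i)\ge V(X_i)-X_iV'(X_i)+w(X_i)\,|x_i| .
\]
Since $\sum_iw(X_i)|x_i|=\sum_jA_jy_j$, integrating over $y$ yields
\[
-\log P_g(\Pi_n)\ge\sum_i\bigl(V(X_i)-X_iV'(X_i)\bigr)+\sum_j\log A_j .
\]
Take expectations and subtract $H_n=\EE\Phi_{n,1}+n(h-1)+o(n)$. This gives
\begin{equation}\label{eq:KLlower}
D_n(f\|g)\ge nD(f\|g)+\EE\Bigl(\sum_j\log A_j-\Phi_{n,1}\Bigr)-o(n).
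\end{equation}
By Lemma~\ref{lem:weights}, the middle term is at least $-o(n)$. The matching upper bound is~\eqref{eq:dp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Neither the pattern nor $\lambda$ depends on the scale, so assume that $\EE|X|=1$. Apply the preceding proof with $g(x)=\frac12e^{-|x|}$. The minimum is at $c=1$, and $A_j=m_j(\Pi_n)$.

Let $Y_n=\sum_j\log m_j(\Pi_n)-\Phi_{n,1}$. By Lemma~\ref{lem:weights}, its negative part has mean $o(n)$. By~\eqref{eq:dp} and~\eqref{eq:KLlower}, we have $\EE Y_n\le o(n)$. Hence $\EE|Y_n|=o(n)$, and the result follows from Theorem~\ref{thm:SM}.
\end{proof}

\section{Logarithmic Gaps}\label{sec:gaps}

In this section $f$ satisfies the hypotheses of Theorem~\ref{thm:fisher}. The information lost by passing to the pattern is
\begin{equation}\label{eq:loss}
n\|\psi\|^2-I_n(\psi)=\EE\Var(T_n^\psi\mid\Pi_n).
\end{equation}
For $\psi$ orthogonal to $s$, we must therefore show that the pattern of a recurrent walk determines $T_n^\psi$ up to $o(\sqrt n)$. The estimates of the previous sections are too coarse for this. We use instead the fact that, given the pattern, the logarithms of the gaps have a log-concave joint density.

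Our tool is the Brascamp--Lieb inequality~\cite[Theorem 4.1]{BL}. It states that if a probability density on $\RR^n$ is proportional to $e^{-\Psi}$, where $\Psi$ is $C^2$ with positive definite Hessian, then every bounded $C^1$ function $T$ satisfies
\[
\Var T\le\EE\bigl\langle(\nabla^2\Psi)^{-1}\nabla T,\nabla T\bigr\rangle .
\]
The device of applying it on an orthant after a change of coordinates appears in the work of Klartag~\cite[Section 6]{Kla} and of Kolesnikov and Milman~\cite{KM}. In our setting it turns the variance into a sum over crossings.

\begin{lem}\label{lem:BL}
Let $\psi$ be a constant plus a function in $C_c^\infty(\RR\setminus\{0\})$. Let $M(z)$ be the sum of $\sgn(X_i)\,\psi'(X_i)$ over the steps $i\le n$ that cross height $z$. There is a constant $C$, independent of $n$, such that
\[
\Var(T_n^\psi\mid\Pi_n)\le C\,\EE\Bigl(\int|M(z)|\,dz\Bigm|\Pi_n\Bigr).
\]
\end{lem}

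\begin{proof}
Condition on $\Pi_n=\tau$ and put $t_j=\log y_j$. By~\eqref{eq:int}, the vector $t\in\RR^n$ has density proportional to $e^{-\Psi}$, where
\[
\Psi(t)=\sum_iV(x_i)-\sum_jt_j .
\]
Let $p_i$ be the probability vector with entries $p_{ij}=y_j/|x_i|$ for $j\in e_i$, and $p_{ij}=0$ otherwise. As a function of $t$, the quantity $\log|x_i|$ has gradient $p_i$ and Hessian $\diag(p_i)-p_ip_i^{\mathsf T}$, which is positive semidefinite. The first two derivatives of $V(x)$ with respect to $\log|x|$ are $xV'(x)$ and $xs'(x)$. Let $\kappa(x)>0$ be the smaller of the two. Then
\[
\nabla^2\Psi=\sum_i\Bigl[x_iV'(x_i)\bigl(\diag(p_i)-p_ip_i^{\mathsf T}\bigr)+x_is'(x_i)\,p_ip_i^{\mathsf T}\Bigr]
\ \succeq\ \sum_i\kappa(x_i)\diag(p_i).
\]
The last matrix is diagonal, with entries $d_j=\sum_i\kappa(x_i)p_{ij}$. These are positive because every level lies in some edge.

Since $\kappa$ is continuous and positive on the support of $\psi'$, there is a $C$ with $|x\psi'(x)|\le C\kappa(x)$ for all $x\ne0$. For $T=\sum_i\psi(x_i)$ we have
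\[
\frac{\partial T}{\partial t_j}=\sum_ix_i\psi'(x_i)\,p_{ij}=y_j\sum_{i\,:\,j\in e_i}\sgn(x_i)\,\psi'(x_i).
\]
The first expression shows that $|\partial T/\partial t_j|\le Cd_j$. The second shows that $\sum_j|\partial T/\partial t_j|=\int|M|$. Therefore
\[
\bigl\langle(\nabla^2\Psi)^{-1}\nabla T,\nabla T\bigr\rangle\le\sum_j\frac{(\partial T/\partial t_j)^2}{d_j}\le C\int|M| ,
\]
and the Brascamp--Lieb inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fisher}]
We begin with the scale. On each half-line, rescaling acts by translation on the density of $\log|X|$. That density has an integrable derivative, because $(xf)'=-sf\in L^1$. So $c\mapsto cf(cx)$ is differentiable in $L^1$ at $c=1$, with derivative $-sf$. Pattern frequencies do not depend on $c$, and differentiating them gives $\EE(T_n^s\mid\Pi_n)=0$. In particular, $s$ has mean zero, and neither side of~\eqref{eq:fisher} changes when a multiple of $s$ is added to $\psi$.

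It remains to show that~\eqref{eq:loss} is $o(n)$ for all $\psi$ orthogonal to $1$ and $s$ if and only if the walk is recurrent.

Suppose that the walk is recurrent. The map $\psi\mapsto\bigl(\frac1n\EE\Var(T_n^\psi\mid\Pi_n)\bigr)^{1/2}$ is a seminorm bounded by $\|\psi\|$. The functions in Lemma~\ref{lem:BL} form a dense subspace of $L^2(f)$, so those orthogonal to $1$ and $s$ are dense in $\{1,s\}^\perp$. We may thus assume that $\psi$ is one of them. The function $M$ is then the sum in Lemma~\ref{lem:equi} for
\[
F(z,x)=\sgn(x)\,\psi'(x)\,\mathbf 1\{z\text{ lies between }0\text{ and }x\}.
\]
Integration by parts gives
\[
\int\EE F(z,X)\,dz=\EE[X\psi'(X)]=\langle\psi,s\rangle=0 .
\]
Hence $\EE\int|M|=o(n)$, and Lemma~\ref{lem:BL} shows that~\eqref{eq:loss} is $o(n)$.

Now suppose that the walk is transient. Choose $\eta>0$ with $\PP(|Z_k|>\eta\text{ for all }k\ge1)\ge\frac12$. Let $\psi(x)=x^2$ on $(0,\eta)$ and $\psi=0$ on $[\eta,\infty)$. Define $\psi$ on the negative axis so that it is orthogonal to $1$ and $s$. This is possible because $s$ is not constant there.

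Call an odd index $i<n$ \emph{free} if $Z_{i-1}<Z_i<Z_{i+1}$ and no other position lies between $Z_{i-1}$ and $Z_{i+1}$. The free indices are determined by $\Pi_n$. Given $\Pi_n$ and all the other positions, the free positions are independent. For a free $i$ with $X_i+X_{i+1}=d$, the step $X_i$ has conditional density proportional to $f(x)f(d-x)$ on $(0,d)$. Let $\zeta(d)$ be the variance of $x^2+(d-x)^2$ under this density, and note that $\zeta(d)>0$.

Given positive steps $X_i$ and $X_{i+1}$ with sum at most $\eta$, the index $i$ is free with probability at least $\frac14$. Indeed, it suffices that the earlier positions are farther than $\eta$ from $Z_{i-1}$ and the later positions are farther than $\eta$ from $Z_{i+1}$, and these two events are independent. Further conditioning can only decrease the mean conditional variance, so
\[
\EE\Var(T_n^\psi\mid\Pi_n)\ge\frac{\lfloor n/2\rfloor}4\;\EE\bigl[\zeta(X_1+X_2);\ X_1>0,\ X_2>0,\ X_1+X_2\le\eta\bigr].
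\]
The last expectation is positive. Thus~\eqref{eq:fisher} fails for this $\psi$.
\end{proof}

\section{Future Work}\label{sec:future}

Our results are asymptotic and concern typical patterns. They do not settle the conjecture of Elizalde and Martinez~\cite{EM} that flips account for all pairs of patterns that are equally frequent in every random walk. They also leave open the value of the entropy rate of a transient walk.

The shape conditions in Theorem~\ref{thm:fisher} serve to make $\Psi$ convex. We expect that the recurrent case holds without them.

\begin{conj}
Formula~\eqref{eq:fisher} holds for every recurrent random walk whose density is positive and $C^1$, with $s\in L^2(f)$.
\end{conj}

\end{document}
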